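# Quasi-free actions of compact quantum groups on Cuntz algebras: classification by fusion rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel proved, under three hypotheses, that the fixed point algebra of a quasi-free action of a compact quantum group on a Cuntz algebra depends only on the fusion rules. We remove the hypotheses and determine exactly when this algebra is purely infinite. Whenever it is purely infinite, simple or not, we classify the action itself up to conjugacy by fusion data. No amenability or Kac assumption is needed. For compact groups and their $q$-deformations we classify all quasi-free actions on $\mathcal O_d$, $2\le d<\infty$.

## 1. Introduction

Let $G$ be a compact quantum group with $C(G)$ separable. Representations are unitary and act on separable Hilbert spaces. We write $\operatorname{Irr}$ for the set of irreducible classes, $\varepsilon$ for the trivial class, and $\sigma\tau$ for $\sigma\otimes\tau$. The fusion ring is $R(G)=\mathbb Z[\operatorname{Irr}]$, with unit $1=\varepsilon$.

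Let $\alpha$ be a representation of dimension $d$, with $2\le d\le\infty$. Denote by $\mathcal O_\alpha$ the Cuntz algebra $\mathcal O_d$ with the *quasi-free action*
$$\delta(S_i)=\sum_j S_j\otimes\alpha_{ji},$$
and by $D_\alpha$ its fixed point algebra (Gabriel's $\mathcal O^\alpha$). We write $\mathcal O_\alpha\cong_G\mathcal O_\beta$ if the actions are conjugate, that is, if there is an equivariant $*$-isomorphism.

Let $T_\alpha$ be the set of irreducibles occurring in some $\alpha^n$, $n\ge0$. Then $\mathbb Z[T_\alpha]$ is a subring of $R(G)$. Put
$$T^0_\alpha=\{t\in T_\alpha:\bar t\in T_\alpha\},$$
and let $\alpha_0$ be the largest subrepresentation of $\alpha$ with all components in $T_\alpha^0$.

**Definition.** $\alpha$ is *ample* if either $d<\infty$ and $\dim\alpha_0\ge2$, or $\dim\alpha_0=\infty$.

### Previous results

**Fixed points.** Gabriel [G] takes $d<\infty$ and assumes three conditions: (C1), which says that $\alpha_0=\alpha$; (C2), that $\alpha$ is reducible; and (C3), that $\alpha^N\le\alpha^{N+1}$ for some $N$. He proves that $D_\alpha$ is then a UCT Kirchberg algebra depending only on the fusion rules. The later version used by Gabriel and Weber [GW] has two hypotheses.

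For compact groups, $D_\alpha$ is a corner of a graph algebra [MRS, KPRR]; see [HP] for planar algebras. Its simplicity and pure infiniteness for groups are studied in [Ka1, Iz, MS].

**Actions.** The best classification results I know concern compact groups $G$ and assume $T_\alpha=T_\beta=\operatorname{Irr}$.

- For $d=\infty$ all such actions are conjugate. This is due to Goldstein and Izumi [GI] for finite groups and to Izumi [Iz, Cor. 7.3] for compact groups.
- For $d<\infty$, Gabe [Ga1] proved that they are conjugate if and only if $1-\alpha$ and $1-\beta$ differ by a unit of $R(G)$.

The compact group results rest on the dynamical Kirchberg–Phillips theorem [GS], and the fixed point algebras in them are simple. I know of no quantum group version of that theorem; see [GKN] for related recent work.

### Results

**Theorem A.** *Let $\alpha,\beta$ be ample representations of any compact quantum group $G$.*

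1. *If both are finite-dimensional, then $\mathcal O_\alpha\cong_G\mathcal O_\beta$ if and only if*
$$T_\alpha=T_\beta\quad\text{and}\quad 1-\alpha=x(1-\beta)\ \text{ for some unit } x \text{ of }\mathbb Z[T_\alpha].\tag{$*$}$$
2. *If both are infinite-dimensional, then $\mathcal O_\alpha\cong_G\mathcal O_\beta$ if and only if $T_\alpha=T_\beta$.*

**Theorem B.** *Suppose $G$ is a compact group, or has the fusion rules of one. Then $(*)$ characterises conjugacy for all finite-dimensional $\alpha,\beta$ of dimension at least $2$, with no further hypothesis.*

**Theorem C.** *For any $G$ and $\alpha$, the algebra $D_\alpha$ is purely infinite if and only if $\alpha$ is ample, and then $D_\alpha\cong D_\alpha\otimes\mathcal O_\infty$. If $d<\infty$, the following also hold.*

1. *$D_\alpha$ is a full corner of the C\*-algebra of the fusion graph of $\alpha$, and depends only on the fusion rules and the class of $\alpha$. Its groups $K_0$ and $K_1$ are the cokernel and kernel of $y\mapsto y(1-\alpha)$ on $\mathbb Z[T_\alpha]$.*
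2. *If $\alpha_0=0$, then $D_\alpha$ is AF. If $\dim\alpha_0=1$, then $D_\alpha$ has $C(\mathbb T)$ as a quotient.*
3. *$D_\alpha$ is a Kirchberg algebra if and only if (C1) holds. It always satisfies the UCT.*

**Theorem D.** *Let $\alpha$ and $\beta$ be representations of $G$ and $G'$ with $T_\alpha=\operatorname{Irr}G$ and $T_\beta=\operatorname{Irr}G'$. The inclusions $D_\alpha\subset\mathcal O_\alpha$ and $D_\beta\subset\mathcal O_\beta$ are isomorphic if and only if there is a Hopf $*$-isomorphism $\operatorname{Pol}(G)\cong\operatorname{Pol}(G')$ under which either both representations are infinite-dimensional, or both are finite-dimensional and satisfy $(*)$.*

Theorems A and B are the main new results. They contain the theorems of Izumi and Gabe quoted above, and go beyond them already for tori.

Theorem C(1) is Gabriel's main theorem without hypotheses. Its proof adapts the known graph model. Theorem D recovers $G$ from the C\*-inclusion, a question raised in [G′]; see [CPZ] for an algebraic result.

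Gabe [Ga1] suggested that a conjugacy should induce a unit of $R(G)$, and left this open. Proposition 4.2 constructs that unit as a Fredholm index. Non-ample representations outside Theorem B are not classified here.

**Examples.**

- For $SU_q(N)$, $O_N^+$ or $S_N^+$, all infinite-dimensional representations containing the fundamental one give conjugate actions on $\mathcal O_\infty$.
- For $U_q(2)$, with fundamental representation $u$ and determinant $\chi$, the representations $1+\chi^{-2}+u$ and $1+\chi^{-1}+\chi u$ give conjugate actions on $\mathcal O_4$.
- For $\mathbb T^2$, so do $1+z+z^{-2}+w$ and $1+z^2+z^{-1}+zw$. Here the fixed point algebra is not simple.
- The fundamental representation of $SU_q(2)$ has $D_\alpha\cong\mathcal O_\infty$ [G]. The resulting inclusions $\mathcal O_\infty\subset\mathcal O_2$, $0<q\le1$, are pairwise non-isomorphic.

## 2. Preliminaries

We use three groups of standard facts.

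**(F1)** [Cu], [Rø, Prop. 4.1.4]. Two full, properly infinite projections with the same $K_0$-class are Murray–von Neumann equivalent. If $p$ is full and properly infinite and $p\precsim p'$, then so is $p'$. In a properly infinite unital C\*-algebra, every $K_1$-class is represented by a unitary of the algebra.

**(F2)** Let $\Gamma$ be a countable row-finite graph without sinks. Consider orthogonal projections $p_t$ indexed by the vertices, and partial isometries $s_e$ with orthogonal ranges, such that $s_e^*s_e=p_r$ and $s_es_e^*\le p_t$ for each edge $e:t\to r$. Put $g_t=p_t-\sum_{e\text{ from }t}s_es_e^*$.

- If all $g_t\neq0$, the family generates the Toeplitz algebra of $\Gamma$ [FR, Thm 4.1]. Its $K_0$ is free on the $[p_t]$, and its $K_1$ vanishes [Pi, Ka2].
- If all $g_t=0$, all $p_t\ne0$, and there is a gauge action, the family generates $C^*(\Gamma)$ [BPRS].
- $C^*(\Gamma)$ is nuclear and satisfies the UCT [Ka2]. It is AF if $\Gamma$ has no cycles [KPR].
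- $C^*(\Gamma)$ is simple if $\Gamma$ is strongly connected and is not a single cycle. Deleting a saturated hereditary set of vertices gives a quotient [BPRS].

**(F3)** Write $A_\infty=\ell^\infty(A)/c_0(A)$. If $A$ is separable and unital and $A_\infty\cap A'$ contains two isometries with orthogonal ranges, then $A\cong A\otimes\mathcal O_\infty$ [TW, Thm 2.2]. Such algebras are purely infinite. Every nonzero projection in a quotient of a purely infinite algebra is properly infinite [KR].

### Invariant vectors

Let $H$ and $H_0$ be the spaces of $\alpha$ and $\alpha_0$. Choose the basis $(S_i)$ adapted to a decomposition into irreducibles. We identify $H^{\otimes n}$ with the closed span $H^n\subset\mathcal O_\alpha$ of the words $S_\mu$ of length $n$. Tensor products become products, and $\delta$ restricts to $\alpha^n$. Invariant unit vectors are isometries in $D_\alpha$.

**Lemma 2.1.**

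(a) *If $r,t\in T_\alpha$ and $rt$ has a component in $T_\alpha^0$, then $r,t\in T^0_\alpha$. Hence $T_\alpha^0=T_{\alpha_0}$, and all invariant vectors of $H^n$ lie in $H_0^n$.*

(b) *If $L\subset H^l$ is an irreducible subspace with class in $T_\alpha^0$, then some $LH^n$ contains an invariant unit vector.*

(c) *If $\dim\alpha_0\ge2$, some $H^m$ contains orthonormal invariant vectors $v_0,v_1$.*

*Proof.* (a) Let $a\le rt$ with $\bar a\in T_\alpha$. Frobenius reciprocity gives $\bar r\le t\bar a$ and $\bar t\le\bar ar$, so $r,t\in T^0_\alpha$. The rest follows by induction, since $T_\alpha^0$ is closed under taking components of products.

(b) The conjugate of $L$ occurs in some $H^n$.

(c) By (a) and (b) there is an invariant unit vector $v\in H_0^l$ with $l\geq1$. Since $\dim H_0^l\ge2$, there is an irreducible $L\subset H_0^l$ orthogonal to $v$. Take an invariant unit vector $v'\in LH^n$, and put $v_0=v^{l+n}$ and $v_1=(v')^l$. ∎

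### Intertwiners with coefficients

A *$G$-algebra* is a unital C\*-algebra $B$ with an action $\delta:B\to B\otimes C(G)$. A *morphism* is a unital equivariant $*$-homomorphism. For finite-dimensional $\sigma,\tau$ put
$$B(\sigma,\tau)=\{X\in \mathcal L(H_\sigma,H_\tau)\otimes B:\ \tau\,\delta(X)=X\sigma\},$$
where the equation is between matrices over $B\otimes C(G)$.

These spaces are closed under composition, adjoints and direct sums. They contain the scalar intertwiners $\operatorname{Hom}(\sigma,\tau)$, and $B(\varepsilon,\varepsilon)=B^G$. If $X\in B(\sigma,\tau)$, then $1_\pi\otimes X\in B(\pi\sigma,\pi\tau)$. With $h$ the Haar state, the contraction
$$\operatorname{Av}(X)=(\mathrm{id}\otimes h)(\tau\,\delta(X)\,\sigma^*)$$
fixes $B(\sigma,\tau)$ pointwise.

For $d<\infty$, write $S$ for the row $(S_1,\dots,S_d)$. Then $\varphi\mapsto\varphi(S)$ is a bijection from morphisms $\mathcal O_\alpha\to B$ onto unitaries in $B(\alpha,\varepsilon)$.

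**Lemma 2.2.** *If $\beta_0\ne0$ and there is a morphism $\mathcal O_\alpha\to\mathcal O_\beta$, then $T_\alpha\subset T_\beta$.*

*Proof.* Each irreducible $t\le\alpha$ gives an isometry $X\in\mathcal O_\beta(t,\varepsilon)$. Let $v\in H_\beta^l$, $l\ge1$, be an invariant unit vector. Multiplying the entries of $X$ on the right by $v^n$ gives another isometry $Xv^n\in\mathcal O_\beta(t,\varepsilon)$.

For fixed $\mu,\nu$ and large $n$, the element $S_\mu S_\nu^*v^n$ lies in some $H_\beta^j$. So for large $n$ there is a finite sum $Y=\sum_jY_j$, where the row $Y_j$ has entries in $H_\beta^j$, with $\|Xv^n-Y\|<1$. Then $\operatorname{Av}(Y)\neq0$.

View $Y_j$ as a linear map $H_t\to H_\beta^j$. Then $\operatorname{Av}(Y_j)$ is its usual Haar average, an intertwiner $t\to\beta^j$. One of these is nonzero, so $t\in T_\beta$. ∎

## 3. Uniqueness of morphisms

In this section $\alpha$ is ample, $B$ is any $G$-algebra, and $D=B^G$. For unital $*$-homomorphisms $\varphi,\psi:\mathcal O_\alpha\to B_\infty$ put
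$$I(\psi,\varphi)=\{x\in D_\infty: x\psi(a)=\varphi(a)x\text{ for all }a\}.$$
For morphisms into $B$, write $\varphi\approx\psi$ if they are approximately unitarily equivalent via unitaries of $D$. Unitaries of $D_\infty$ lift, so this holds exactly when $I(\psi,\varphi)$ contains a unitary.

The next lemma is the key step. Its idea is to insert a long invariant vector, which has almost no overlap with its own shifts, at a position spread evenly over a long interval.

**Lemma 3.1.** *For any morphisms $\varphi,\psi:\mathcal O_\alpha\to B$, the space $I(\psi,\varphi)$ contains two isometries with orthogonal ranges.*

*Proof.* Let $S_1,\dots,S_k$ span a subrepresentation, with $k=d$ if $d<\infty$. Define
$$\Lambda(x)=\sum_{i\le k}\varphi(S_i)x\psi(S_i)^*,\qquad \lambda(x)=\sum_{i\le k}\psi(S_i)x\psi(S_i)^*.$$
Both maps preserve $D$, by unitarity of the subrepresentation. For $i\le k$,
$$\Lambda(x)^*\Lambda(y)=\lambda(x^*y),\quad \Lambda(x)\psi(S_i)=\varphi(S_i)x,\quad \varphi(S_i)^*\Lambda(x)=x\psi(S_i)^*.\tag{1}$$
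Fix $N\ge2$.

**Case $d<\infty$.** Let $\rho(x)=\sum_i S_ixS_i^*$. For a unit vector $w\in H^l$ put $\Theta_j(w)=w^*\rho^j(w)$. This element lies in $H^j(H^j)^*=\mathcal L(H^j)$, where it is the operator $\xi\mapsto w^*\xi w$. It commutes with the range of $\rho^j$, so $\Theta_j(w^n)=\Theta_j(w)^n$.

Take $v_0,v_1\in H^m$ from Lemma 2.1, and put $y=v_0v_1^N$. We claim that $\|\Theta_j(y)\|<1$ for $1\le j\le N$.

Otherwise there is a unit vector $\xi\in H^j$ with $\|y^*\xi y\|=1$. Then $\xi y=y\eta$ for a unit vector $\eta\in H^j$, and hence $\xi^my=y\eta^m$. View both sides in $(H^m)^{\otimes(N+1+j)}$. The $(j+1)$-st tensor factor is $v_0$ on the left and $v_1$ on the right. So the two sides are orthogonal unit vectors, a contradiction.

Choose $n$ with $\|\Theta_j(y^n)\|\le N^{-2}$ for $1\le j\le N$. Put $w_a=y^nv_a\in D_\alpha$ for $a=0,1$. Then
$$w_a^*w_b=\delta_{ab},\qquad\|w_a^*\rho^j(w_b)\|\le N^{-2}\quad(1\le j\le N).$$
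Define
$$s_a=N^{-1/2}\sum_{j=0}^{N-1}\Lambda^j(\varphi(w_a))\in D.$$
We have $\Lambda^j(\varphi(w))=\varphi(\rho^j(w))\Lambda^j(1)$, and $\Lambda^j(1)$ is unitary. So by (1), each off-diagonal term of $s_a^*s_b$ has norm at most $N^{-3}$. Therefore
$$\|s_a^*s_b-\delta_{ab}\|\le N^{-1}.$$
By telescoping, $\|\Lambda(s_a)-s_a\|\le2N^{-1/2}$. By (1), $s_a$ therefore intertwines $\psi$ and $\varphi$ on every $S_i$ and $S_i^*$ up to $2N^{-1/2}$. Letting $N\to\infty$ gives the two isometries in $D_\infty$.

**Case $d=\infty$.** Put $q=1-\sum_{i\le k}S_iS_i^*\in D_\alpha$. Since $\dim\alpha_0=\infty$, Lemma 2.1(b) gives four isometries in $D_\alpha$ with orthogonal ranges under $q$. Let $w,w'$ be two of them. Put $c_j=(1-j/N)^{1/2}$ and
$$y_j=N^{-1/2}\varphi(w)+c_{j+1}\varphi(w')\psi(q),\qquad s=\sum_{j=0}^{N-1}\Lambda^j(y_j).$$
Since $\varphi(S_i)^*y_j=0$ for $i\leq k$, the summands have orthogonal ranges. Using $\psi(q)=1-\lambda(1)$, we get
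$$s^*s=\sum_{j=0}^{N-1}\big(c_j^2\lambda^j(1)-c_{j+1}^2\lambda^{j+1}(1)\big)=1.$$
Write $s=y_0+\Lambda(s')$ with $s'=\sum_{j=0}^{N-2}\Lambda^j(y_{j+1})$. Then
$$s-s'=N^{-1/2}\Lambda^{N-1}(\varphi(w))+\sum_{j=0}^{N-2}(c_{j+1}-c_{j+2})\,\Lambda^j(\varphi(w')\psi(q)).$$
The partial isometries in the last sum have orthogonal ranges and orthogonal initial projections. Their coefficients lie in $[0,N^{-1/2}]$. Thus $\|s-s'\|\le2N^{-1/2}$.

Also $\|y_0\psi(S_i)\|=N^{-1/2}$ for $i\le k$. By (1), $s$ intertwines $\psi$ and $\varphi$ on $S_i$ and $S_i^*$, $i\le k$, up to $3N^{-1/2}$. The other two isometries give a second such $s$, with range orthogonal to the first. Let $k,N\to\infty$. ∎

The cancellation argument below follows Lin and Phillips [LP, Ph]. Comparing projections in a relative commutant is an idea used by Gabe [Ga2].

**Lemma 3.2.** *Let $\varphi,\psi:\mathcal O_\alpha\to B$ be morphisms. Suppose that for some $k\geq1$, the maps $\varphi\oplus\psi^{\oplus(k-1)}$ and $\psi^{\oplus k}$ are homotopic through morphisms into $M_k(B)$. Then $\varphi\approx\psi$.*

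*Proof.* Given a finite list of unital $*$-homomorphisms $\theta_i:\mathcal O_\alpha\to B_\infty$, the matrices $(x_{ij})$ with $x_{ij}\in I(\theta_j,\theta_i)$ form a C\*-algebra $C$. Let $e(\theta_i)$ be its diagonal matrix units. If $\theta_i$ and $\theta_j$ are morphisms into $B$, Lemma 3.1 gives
$$e(\theta_i)\oplus e(\theta_i)\precsim e(\theta_j).\tag{2}$$

First suppose $k=1$. Fix a finite set $\Omega\subset\mathcal O_\alpha$ and $\eta>0$. Choose morphisms $\varphi=\varphi_0,\dots,\varphi_n=\psi$ with $\|\varphi_j(a)-\varphi_{j-1}(a)\|<\eta$ for $a\in\Omega$. By repeated use of Lemma 3.1, there are isometries $s_j\in I(\varphi_j,\psi)$, $1\le j\le n$, with orthogonal ranges. Put $p=1-\sum s_js_j^*$, so that
$$\psi(a)=p\psi(a)+\sum_{j=1}^ns_j\varphi_j(a)s_j^*.$$
Define a unital $*$-homomorphism into $B_\infty$ by
$$\chi(a)=p\psi(a)+\sum_{j=1}^ns_j\varphi_{j-1}(a)s_j^*.$$
Then $\|\chi(a)-\psi(a)\|<\eta$ on $\Omega$.

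Form $C$ from $\varphi_0,\dots,\varphi_n,\chi$. Since $s_j\in I(\varphi_{j-1},\chi)$ and $p\in I(\psi,\chi)$, in $K_0(C)$ we have
$$[e(\chi)]-\sum_{j=1}^n[e(\varphi_{j-1})]=[e(\varphi_n)]-\sum_{j=1}^n[e(\varphi_j)].$$
Hence $[e(\chi)]=[e(\varphi_0)]$. Moreover,
$$e(\varphi_0)\precsim e(\chi)\precsim e(\varphi_0)\oplus\dots\oplus e(\varphi_n).$$
Together with (2), this shows that $e(\varphi_0)$ and $e(\chi)$ are full and properly infinite. By (F1), $I(\varphi,\chi)$ contains a unitary. A suitable term $u\in D$ of a unitary lift satisfies $\|u\varphi(a)u^*-\psi(a)\|<\eta$ on $\Omega$. So $\varphi\approx\psi$.

For general $k$, apply the case just proved to $M_k(B)$. In the algebra $C$ formed from $\varphi,\psi$, it gives $[e(\varphi)]+(k-1)[e(\psi)]=k[e(\psi)]$. By (2) and (F1), $e(\varphi)\sim e(\psi)$. ∎

**Proposition 3.3.** *Let $\varphi,\psi:\mathcal O_\alpha\to B$ be morphisms.*

(a) *If $d<\infty$ and the unitary $\varphi(S)\psi(S)^*$ has class $0$ in $K_1(D)$, then $\varphi\approx\psi$.*

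(b) *If $d=\infty$, then $\varphi\approx\psi$.*

*Proof.* For a unitary $u\in D$, let $\psi_u$ be the morphism $S_i\mapsto u\psi(S_i)$. If $[u]=0$ in $K_1(D)$, then some $u\oplus1_{k-1}$ is homotopic to $1_k$. Lemma 3.2 then gives $\psi_u\approx\psi$. This proves (a).

For (b), take $k$, $q$ and $w$ as in the second case of Lemma 3.1. The partial isometry $\sum_{i\le k}\varphi(S_i)\psi(S_i)^*\in D$ shows that $[\psi(q)]=[\varphi(q)]$ in $K_0(D)$. Both projections dominate the range of an isometry in the properly infinite algebra $D$. By (F1) they are equivalent, so the partial isometry extends to a unitary $u_0\in D$. Put
$$u=u_0\big(\psi(w)u_0^*\psi(w)^*+1-\psi(ww^*)\big).$$
Then $[u]=0$, so $\psi_u\approx\psi$. Also $\psi_u(S_i)=\varphi(S_i)$ for $i\le k$. Since $k$ can be arbitrarily large, $\varphi\approx\psi$. ∎

**Lemma 3.4** (Elliott intertwining). *Let $\varphi:A\to B$ and $\psi:B\to A$ be morphisms of separable $G$-algebras. If $\psi\varphi\approx\mathrm{id}$ and $\varphi\psi\approx\mathrm{id}$, then $A\cong_GB$.*

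*Proof.* Choose inductively conjugates $\varphi_n,\psi_n$ of $\varphi,\psi$ by invariant unitaries, and increasing finite sets $\Omega_n\subset A$, $\Omega_n'\subset B$ with dense unions, such that:

- $\varphi_n(\Omega_n)\subset\Omega'_n$ and $\psi_n(\Omega_n')\subset\Omega_{n+1}$;
- $\psi_n\varphi_n$ is within $2^{-n}$ of the identity on $\Omega_n$;
- $\varphi_{n+1}\psi_n$ is within $2^{-n}$ of the identity on $\Omega_n'$.

This is possible because morphisms preserve invariant unitaries, so $\psi\varphi_n\approx\mathrm{id}$ and $\varphi\psi_n\approx\mathrm{id}$. Both sequences are pointwise Cauchy. Their limits are mutually inverse morphisms. ∎

**Proof of Theorem A(2).** Necessity is Lemma 2.2.

Suppose $T_\alpha=T_\beta$, and write $H_\alpha=\bigoplus_jL_j$ with $L_j$ irreducible. Embed each $L_j$ isometrically and equivariantly in some $H_\beta^{n_j}$. Multiply these embeddings on the left by isometries of $D_\beta$ with orthogonal ranges, which exist by Lemma 2.1(c). The universal property of $\mathcal O_\infty$ gives a morphism $\mathcal O_\alpha\to\mathcal O_\beta$.

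By symmetry there is also a morphism in the other direction. Apply Proposition 3.3(b) and Lemma 3.4. ∎

## 4. The fusion graph and the degree

In this section $\alpha$ and $\beta$ are finite-dimensional, and not necessarily ample.

Let $\mathcal E_\alpha$ be the Cuntz–Toeplitz algebra on the Fock space $F=\bigoplus_{n\geq0}H^{\otimes n}$. We denote its generators by $S_i$ too. It contains the compact operators, with quotient $\mathcal O_\alpha$.

The representation $\mathcal F=\bigoplus_n\alpha^n$ implements the quasi-free action: $\delta(x)=\mathcal F(x\otimes1)\mathcal F^*$. Thus $\mathcal E_\alpha(\sigma,\tau)$ consists of the matrices over $\mathcal E_\alpha$ that intertwine $\sigma\otimes\mathcal F$ with $\tau\otimes\mathcal F$.

Let $V$ be $T_\alpha$ or $\operatorname{Irr}$. The *fusion graph* $\Gamma_V$ has vertex set $V$. Its edges $t\to r$ are isometries forming an orthonormal basis of $\operatorname{Hom}(r,t\alpha)$.

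For $B=\mathcal O_\alpha$ or $\mathcal E_\alpha$, let $B[V]$ be the C\*-completion of the finitely supported matrices $(x_{tr})_{t,r\in V}$ with $x_{tr}\in B(r,t)$. Let $p_t$ be its diagonal units. Any finite-dimensional $\sigma$ with components in $V$ determines a projection $p_\sigma\in B[V]\otimes\mathcal K$, and $B(\sigma,\tau)$ is the corresponding corner. In particular, $p_\varepsilon B[V]p_\varepsilon=B^G$.

**Lemma 4.1.** *$\mathcal O_\alpha[V]\cong C^*(\Gamma_V)$, and $\mathcal E_\alpha[V]$ is the Toeplitz algebra of $\Gamma_V$. In both cases the $p_t$ are the vertex projections.*

*Proof.* Let $S^{(n)}$ be the row of all words of length $n$. Put $S^{(n)}_\tau=1_\tau\otimes S^{(n)}\in B(\tau\alpha^n,\tau)$ and $S_\tau=S_\tau^{(1)}$.

The elements $S_\tau^{(n)}MS_\sigma^{(l)*}$, with $M$ an arbitrary scalar matrix, span a dense subspace of $\mathcal L(H_\sigma,H_\tau)\otimes B$. The map $\operatorname{Av}$ replaces $M$ by its Haar average. Hence the elements with $M\in\operatorname{Hom}(\sigma\alpha^l,\tau\alpha^n)$ span a dense subspace of $B(\sigma,\tau)$.

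For an edge $e:t\to r$, put $s_e=S_te\in B(r,t)$. These elements have orthogonal ranges, and
$$s_e^*s_e=p_r,\qquad\sum_{e\text{ from }t}s_es_e^*=1_t\otimes\sum_iS_iS_i^*.$$
For a path $e_1\cdots e_n$ from $t$ to $r$,
$$s_{e_1}\cdots s_{e_n}=S_t^{(n)}\,(e_1\otimes1_{\alpha^{n-1}})\cdots(e_{n-1}\otimes1_\alpha)\,e_n.$$
As the path varies, the scalar factors on the right form an orthonormal basis of $\operatorname{Hom}(r,t\alpha^n)$. So the $p_t$ and $s_e$ generate $B[V]$.

For $\mathcal O_\alpha$, all $g_t$ vanish, and the gauge action of $\mathcal O_\alpha$ induces the required gauge action. For $\mathcal E_\alpha$, $g_t$ is $1_t$ tensored with the vacuum projection, which is nonzero. Apply (F2). ∎

Hence $\mathcal E_\alpha[V]\to\mathcal O_\alpha[V]$ is onto. Its kernel is the algebra of compact self-intertwiners of $(\bigoplus_{t\in V}t)\otimes\mathcal F$. This is a direct sum, indexed by $V$, of algebras of compact operators, with minimal projections $g_t$. In $K_0(\mathcal E_\alpha[V])=\mathbb Z[V]$ we have $[g_t]=t-t\alpha$. The six-term sequence becomes
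$$0\to K_1(\mathcal O_\alpha[V])\xrightarrow{\ \partial\ }\mathbb Z[V]\xrightarrow{\,y\mapsto y(1-\alpha)\,}\mathbb Z[V]\to K_0(\mathcal O_\alpha[V])\to0.\tag{3}$$
For $V=T_\alpha$, every vertex can be reached from $\varepsilon$. So $p_\varepsilon$ is full, and $K_*(\mathcal O_\alpha[V])=K_*(D_\alpha)$. **This proves Theorem C(1).**

### The degree

A unitary $U\in\mathcal O_\alpha(\sigma,\tau)$ lifts to a Fredholm intertwiner $Y\in\mathcal E_\alpha(\sigma,\tau)$. Define
$$\deg U=[\ker Y^*]-[\ker Y]\in R(G).$$
The coefficient of $t$ is minus the ordinary Fredholm index of $Y$ on the $t$-multiplicity spaces. So $\deg U$ is independent of the lift and is homotopy invariant. It is additive under composition and direct sums, and vanishes on scalar unitaries. Directly from the definition,
$$\deg S=1,\qquad\deg(1_\pi\otimes U)=\pi\cdot\deg U.$$
If $\sigma$ and $\tau$ have components in $T_\alpha$, then $\deg U\in\mathbb Z[T_\alpha]$.

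The index map $\partial$ in (3) is $-\deg$. Therefore
$$\deg:K_1(D_\alpha)\xrightarrow{\ \cong\ }\{y\in\mathbb Z[T_\alpha]:y(1-\alpha)=0\}.\tag{4}$$
For a morphism $\varphi:\mathcal O_\alpha\to\mathcal O_\beta$, put $\deg\varphi=\deg\varphi(S)$, computed in $\mathcal O_\beta$.

**Proposition 4.2.** *For each unitary $U\in\mathcal O_\alpha(\sigma,\tau)$ and each morphism $\varphi:\mathcal O_\alpha\to\mathcal O_\beta$,*
$$\tau-\sigma=\deg U\cdot(1-\alpha),\qquad\deg\varphi(U)=\deg U\cdot\deg\varphi.$$
*Consequently $1-\alpha=\deg\varphi\cdot(1-\beta)$ and $\deg(\psi\varphi)=\deg\varphi\cdot\deg\psi$. The degree of a conjugacy is a unit of $R(G)$.*

*Proof.* Write $\deg U=\pi-\pi'$ with $\pi,\pi'$ representations. The unitary
$$U'=U\oplus S_\pi^*\oplus S_{\pi'}:\ \sigma\oplus\pi\oplus\pi'\alpha\longrightarrow\tau\oplus\pi\alpha\oplus\pi'$$
has degree $0$. So the kernel and cokernel of a lift are equivalent representations. Adding a finite-rank intertwiner makes the lift invertible. Its polar part is then a unitary lift of $U'$.

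Hence the source and target of $U'$ have the same class in $K_0(\mathcal E_\alpha[\operatorname{Irr}])=R(G)$. This is the first identity.

Let $\kappa$ be the source of $U'$, and let $M$ be a scalar unitary intertwiner from the target to $\kappa$. Then $MU'$ lifts to a unitary of $\mathcal E_\alpha(\kappa,\kappa)$. Since $K_1(\mathcal E_\alpha[\operatorname{Irr}])=0$, there is $\kappa'$ such that $MU'\oplus1_{\kappa'}$ is homotopic to $1$ among the unitaries of $\mathcal O_\alpha(\kappa\oplus\kappa',\kappa\oplus\kappa')$. Applying $\varphi$ and taking degrees gives
$$0=\deg\varphi(U')=\deg\varphi(U)-(\pi-\pi')\deg\varphi.$$
This is the second identity. The consequences follow by applying both identities to the unitary $\varphi(S)\in\mathcal O_\beta(\alpha,\varepsilon)$. ∎

**Corollary 4.3.** *If $\alpha_0\neq0$, $\beta_0\neq0$ and $\mathcal O_\alpha\cong_G\mathcal O_\beta$, then $(*)$ holds.*

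*Proof.* Lemma 2.2 gives $T_\alpha=T_\beta$. The degrees of a conjugacy and of its inverse therefore lie in $\mathbb Z[T_\alpha]$. Apply Proposition 4.2. ∎

**Proof of Theorem A(1).** Necessity is Corollary 4.3. Assume $(*)$ and put $T=T_\alpha=T_\beta$. We first construct a morphism of degree $x$.

In $\mathcal O_\beta[T]\otimes\mathcal K$, the projection $p_\varepsilon$ is full, and it is properly infinite by Lemma 2.1(c). Let $a$ be a component of $\alpha_0$. Since $\bar a\in T_\beta$, there is an isometry $M\in\operatorname{Hom}(\varepsilon,a\beta^n)$ for some $n$. The isometry $S_a^{(n)}M\in\mathcal O_\beta(\varepsilon,a)$ shows that $p_\varepsilon\precsim p_\alpha$. Thus $p_\alpha$ is also full and properly infinite.

By (3) for $\beta$ and by $(*)$, we have $[p_\alpha]=[p_\varepsilon]$. So (F1) gives a unitary $U\in\mathcal O_\beta(\alpha,\varepsilon)$.

By Proposition 4.2, $(x-\deg U)(1-\beta)=0$. By (4) and (F1), there is a unitary $u\in D_\beta$ with $\deg u=x-\deg U$. Then $\varphi(S)=uU$ defines a morphism $\varphi:\mathcal O_\alpha\to\mathcal O_\beta$ of degree $x$.

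Symmetrically, there is a morphism $\psi:\mathcal O_\beta\to\mathcal O_\alpha$ of degree $x^{-1}$. Since $\deg(\psi\varphi)=1$, the unitary $\psi\varphi(S)S^*\in D_\alpha$ has degree $0$. By (4), its $K_1$-class vanishes. Proposition 3.3(a) gives $\psi\varphi\approx\mathrm{id}$, and likewise $\varphi\psi\approx\mathrm{id}$. Apply Lemma 3.4. ∎

## 5. Proof of Theorem B

The remaining cases are rigid.

**Lemma 5.1.** *Let $G$ have the fusion rules of a compact group. Let $\alpha,\beta$ be finite-dimensional, of dimension at least $2$, and suppose $1-\beta=x(1-\alpha)$ with $x\in R(G)^\times$. Assume either that $\alpha_0=0$, or that $\dim\alpha_0=1$ and $x\in\mathbb Z[T_\alpha]^\times$. Then $x=1$, so $\alpha\cong\beta$.*

*Proof.* The one-dimensional representations are exactly the invertible elements of the fusion semiring. So the statement depends only on the fusion rules, and we may assume $G$ is a compact group. Passing to a quotient through which all components of $\alpha,\beta,x,x^{-1}$ factor, we may assume $G$ is a Lie group.

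Since $\dim x=\pm1$ and $\dim\alpha,\dim\beta\geq2$, we have $\dim x=1$.

*A grading.* Write $\alpha=\alpha_0\oplus\gamma$. If $\alpha_0\neq0$, it is a character $\chi$, of finite order $m$ by Lemma 2.1(a). Let $N=\ker\chi$ in that case, and $N=G$ otherwise. The irreducibles trivial on $N$ are exactly those in $T^0_\alpha$. By Lemma 2.1(a), no $\gamma^n$ with $n\ge1$ has a nonzero $N$-fixed vector.

Let $Z$ be the identity component of the centre of $N^\circ$. We claim that no $\gamma^n$ with $n\geq1$ has a nonzero $Z$-fixed vector. Otherwise the top exterior power of the $Z$-fixed subspace is trivial for the connected semisimple group $N^\circ/Z$. So some positive power of $\gamma$ has a nonzero $N^\circ$-fixed subspace. A power of its determinant is trivial for the finite group $N/N^\circ$, a contradiction.

Thus $0$ is not in the convex hull of the $Z$-weights of $\gamma$. Hence there is a homomorphism $c:\mathbb T\to Z$ acting on $\gamma$ with strictly positive weights. The group $G$ acts on the torus $Z$ through a finite group, and permutes the weights of $\gamma$. Replacing $c$ by the product of its conjugates, we may assume that $c$ is central in $G$.

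This gives a $\mathbb Z$-grading $y=\sum_n y^{(n)}$ of $R(G)$. Here $\alpha_0$ has weight $0$, and all components of $\gamma$ have positive weight.

*The unit $x$ is homogeneous.* For $g\in G$, the Laurent polynomial
$$z\mapsto x(gc(z))=\sum_nx^{(n)}(g)z^n$$
is invertible, hence a monomial. So the virtual character $x^{(n)}(x^{-1})^{(-n)}$ is the indicator function of $\{g:x^{(n)}(g)\ne0\}$. It is continuous and its Haar integral is an integer, so it is constant. Thus $x=x^{(k)}$ for a single $k$.

*Case $\alpha_0=0$.* The weight $k$ part of $1-\beta=x-x\alpha$ is $\delta_{k,0}-\beta^{(k)}=x$. Taking dimensions gives $k=0$ and $\beta^{(0)}=0$. Hence $x=1$.

*Case $\alpha_0=\chi$.* Both $x$ and $x^{-1}$ have nonnegative weight. So $k=0$ and $x\in\mathbb Z[\chi]$. The weight $0$ part of the equation is $1-\beta^{(0)}=x(1-\chi)$. Hence $\beta^{(0)}$ has dimension $1$, and equals $\chi^j$ with $1\le j\le m$.

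Then $1-\chi$ annihilates $x-(1+\chi+\dots+\chi^{j-1})$. So this difference equals $n(1+\chi+\dots+\chi^{m-1})$ for some $n\in\mathbb Z$. Taking dimensions gives $1=j+nm$. Therefore $j=1$, $n=0$ and $x=1$. ∎

**Proof of Theorem B.** Suppose $(*)$ holds. If both representations are ample, use Theorem A. Otherwise Lemma 5.1, with $\alpha$ and $\beta$ exchanged if necessary, gives $\alpha\cong\beta$.

Conversely, suppose the actions are conjugate. If $\alpha_0$ and $\beta_0$ are both nonzero, use Corollary 4.3. Otherwise Proposition 4.2 and Lemma 5.1 give $\alpha\cong\beta$, so $(*)$ holds with $x=1$. ∎

## 6. Proof of Theorem C

Part (1) was proved in Section 4. For $d<\infty$, put $\Gamma=\Gamma_{T_\alpha}$. By (1) and (F2), $D_\alpha$ is then separable and nuclear and satisfies the UCT.

**Part (2), $\alpha_0=0$.** It suffices to show that $\Gamma$ has no cycles. Suppose $t\le t\pi$ with $\pi=\alpha^l$, $l\ge1$.

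Let $Q_\sigma$ be the inverse of Woronowicz's positive operator $\rho_\sigma$ [NT, §§1.4, 2.2]. These operators commute with intertwiners and satisfy $Q_{\sigma\tau}=Q_\sigma\otimes Q_\tau$. The partial quantum trace $\operatorname{Tr}(Q_t\,\cdot\,)\otimes\mathrm{id}$ maps $\operatorname{Hom}(t,t\sigma)$ into $\operatorname{Hom}(\varepsilon,\sigma)$.

Write an isometric intertwiner $t\to t\pi$ as $\xi\mapsto\sum_iA_i\xi\otimes f_i$, where $(f_i)$ is an orthonormal basis with $Q_\pi f_i=\lambda_if_i$. Then $A_iQ_t=\lambda_iQ_tA_i$. Iterating gives isometric intertwiners $t\to t\pi^n$,
$$\xi\mapsto\sum A_{i_1}\cdots A_{i_n}\xi\otimes f_{i_1}\otimes\dots\otimes f_{i_n}.\tag{5}$$
By Lemma 2.1(a), $\pi^n$ has no nonzero invariant vector for $n\ge1$. Taking partial traces, $\operatorname{Tr}(Q_ta)=0$ for every nonempty word $a$ in the $A_i$.

Each such word satisfies $aQ_t=\lambda Q_ta$ for some $\lambda>0$. If $\lambda\ne1$, then $a$ is similar to $\lambda a$, and so is nilpotent. If $\lambda=1$, triangularise $a$ and $Q_t$ simultaneously. The eigenvalues $\mu_j$ of $a$ then satisfy $\sum_jq_j\mu_j^n=0$ for all $n\ge1$, with all $q_j>0$. So $a$ is again nilpotent.

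By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously strictly triangularisable. Hence all sufficiently long words vanish. This contradicts the fact that (5) is isometric.

**Part (2), $\dim\alpha_0=1$.** By Lemma 2.1(a), the set $T_\alpha\setminus T_\alpha^0$ is hereditary. Whenever $\alpha_0\ne0$ it is also saturated, and deleting it leaves the fusion graph of $\alpha_0$. If $\dim\alpha_0=1$, that graph is a single cycle. The corner of its C\*-algebra at $\varepsilon$ is $C(\mathbb T)$.

**Pure infiniteness.** If $\alpha$ is ample, apply Lemma 3.1 with $\varphi=\psi=\mathrm{id}$, and then (F3).

If $\alpha$ is not ample and $d<\infty$, part (2) shows that $D_\alpha$ is not purely infinite.

Suppose $d=\infty$ and $\dim\alpha_0<\infty$. In the Fock representation, $D_\alpha$ preserves the space of invariant vectors. By Lemma 2.1(a), this space lies in $\bigoplus_nH_0^{\otimes n}$. Let $S_1,\dots,S_k$ be an orthonormal basis of $H_0$. Then $1-\sum_{i\le k}S_iS_i^*\in D_\alpha$ acts on the invariant vectors as the rank-one vacuum projection. By (F3), $D_\alpha$ is not purely infinite.

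**Part (3).** Under (C1), $\alpha$ is ample. Each $t\in T_\alpha$ satisfies $\varepsilon\le t\alpha^n$ for some $n$, so $\Gamma$ is strongly connected. By Lemma 2.1(c) it is not a single cycle. Thus $D_\alpha$ is simple, and hence a Kirchberg algebra.

Conversely, if $D_\alpha$ is a Kirchberg algebra, then $\alpha_0\neq0$ and $C^*(\Gamma)$ is simple. The proper saturated hereditary set $T_\alpha\setminus T_\alpha^0$ must then be empty. This is (C1). ∎

## 7. Proof of Theorem D

The fixed point algebra is the closed span of the intertwiners between tensor powers, so it does not depend on the completion of $\operatorname{Pol}(G)$. Sufficiency therefore follows from Theorem A. For necessity we use Hilbert spaces of isometries, following Doplicher and Roberts [DR].

**Step 1: $D_\alpha'\cap\mathcal O_\alpha=\mathbb C$.** This commutant is gauge invariant and self-adjoint. So it suffices to consider an element $x$ of gauge degree $j\ge0$.

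Take $v_0,v_1\in H^m$ from Lemma 2.1(c). If $|\mu|-|\nu|=j$, then $v_0^{*n}S_\mu S_\nu^*v_0^n\in H^j$ for large $n$. Since $x=v_0^{*n}xv_0^n$ for all $n$, it follows that $x\in H^j$.

If $j=0$, then $x$ is a scalar. If $j>0$, then $x^m\in H^{jm}$ commutes with the orthonormal vectors $v_0^j,v_1^j\in H^{jm}$. It is therefore proportional to both, so $x=0$.

**Step 2: recovering the quantum group.** Identify the two inclusions. We obtain one algebra $A$ with actions $\delta$ of $G$ and $\delta'$ of $G'$, both with fixed point algebra $D$.

Call $L\subset A$ a *$\delta$-space* if it has a finite basis $(\xi_i)$ with $\xi_i^*\xi_j=\delta_{ij}$ and $\delta(\xi_i)=\sum_j\xi_j\otimes u^L_{ji}$, where $u^L$ is unitary. Then $\rho_L(x)=\sum_i\xi_ix\xi_i^*$ maps $D$ into $D$, and
$$L=\{a\in A:ax=\rho_L(x)a\text{ for all }x\in D\}.$$
Indeed, such an $a$ equals $\sum_i\xi_i(\xi_i^*a)$, and each $\xi_i^*a$ is a scalar by Step 1.

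The slice maps $(\mathrm{id}\otimes\omega)\delta'$ are $D$-bimodule maps, so they preserve $L$. Hence $\delta'(\xi_i)=\sum_j\xi_j\otimes w^L_{ji}$ for a matrix $w^L$ over $C(G')$. This matrix is unitary, because $\delta'$ fixes $\xi_i^*\xi_j$ and $\rho_L(1)$. By symmetry, the $\delta$-spaces and the $\delta'$-spaces coincide.

By hypothesis, every irreducible of either quantum group occurs on such a space. For either action, the intertwiners from $L$ to $L'$ are the elements of $\operatorname{span}(L'L^*)\cap D$. So $u^L_{ij}\mapsto w^L_{ij}$ defines a coalgebra isomorphism $f:\operatorname{Pol}(G)\to\operatorname{Pol}(G')$.

It is unital and multiplicative, because $\mathbb C1$ carries the trivial representation and $\operatorname{span}(LL')$ carries the tensor product. It therefore preserves the antipode. The antipode sends $u_{ij}$ to $u_{ji}^*$ for unitary $u$, so $f$ preserves the involution.

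Finally, $\delta'=(\mathrm{id}\otimes f)\delta$ on the generators of $\mathcal O_\alpha$. Thus $\mathcal O_{f(\alpha)}\cong_{G'}\mathcal O_\beta$. Isomorphic Cuntz algebras have the same number of generators, and Theorem A completes the proof. ∎
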